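\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newenvironment{claim}[1]{\begin{proof}[Claim: #1]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Gr}{Gr}
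\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\card}{card}

\title[Quasi-homogeneity in arbitrary degree]{Quasi-homogeneity of moduli spaces of stable maps to $G/P$ in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every flag variety $X=G/P$ of a complex simple group, we characterize the degrees $d$ such that $G$ has a dense orbit in the moduli space $\Mbar_{0,3}(X,d)$. This answers a question of B\"arligea, who treated the minimal degrees of quantum cohomology. The criterion is combinatorial and independent of the type: the roots at which certain walks in the affine Weyl group fold must be linearly independent.

We also solve the problem explicitly at both ends of the range of parabolic subgroups. For $G/B$, only the minimal degrees have a dense orbit. In Picard number one, further degrees occur exactly when $P$ is not conjugate to its opposite, and we determine all of them.
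\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subseteq B\subseteq P$, and put $X=G/P$. A \emph{degree} is an effective class $d\in H_2(X)$. The space $\Mbar_{0,3}(X,d)$ of three pointed stable maps of genus zero is irreducible of dimension $\dim X+(c_1(X),d)$. It contains the smooth variety $\Mor_d(\PP^1,X)$ as a dense open subset \cite{FP,KP}. We call $d$ \emph{quasi-homogeneous} if $G$ has a dense open orbit in $\Mbar_{0,3}(X,d)$.

\begin{question}[{\cite[Question~1.2]{B1}}]\label{q}
Which degrees are quasi-homogeneous?
\end{question}

A degree is \emph{minimal} if it is minimal among the degrees occurring in some quantum product of two Schubert classes. There is a largest minimal degree $d_X$. B\"arligea showed that minimal degrees are quasi-homogeneous, first under an additional assumption \cite{B1} and then in general, with a single exception in type $\mathsf G_2$ \cite{B2}. We answer Question~\ref{q} with no restriction on $G$, $P$ or $d$. The standard notation used below is collected in Section~\ref{sec:notation}.

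\begin{construction}\label{con}
Let $d\in H_2(X)=\Z\Delta^\vee/\Z\Delta_P^\vee$ be a degree. It has a unique representative $\lambda\in\Z\Delta^\vee$, its \emph{Peterson lifting} \cite{W}, such that
\[
(\gamma,\lambda)\in\{0,-1\}\quad\text{for all }\gamma\in R_P^+ .
\]
Let $Q\subseteq P$ be the standard parabolic subgroup with $\Delta_Q=\{\beta\in\Delta_P\mid(\beta,\lambda)=0\}$. Choose $\nu\in\Z\Delta^\vee$ such that $\nu$ and $\lambda+\nu$ are dominant. Choose also a reduced expression
\[
\tau_{\lambda+\nu}=r_1\cdots r_m
\]
of the translation by $\lambda+\nu$ in the affine Weyl group $W_{\rm af}$.
\end{construction}

\begin{defn}
Let $w\in W$. A \emph{walk from $w$} is a sequence $x_0,\ldots,x_m$ in $W_{\rm af}$ with $x_0=w_ow$ and $x_m=w_o\tau_\nu$ such that, for each $i$, either
\[
x_i=x_{i-1}r_i\qquad\text{or}\qquad x_i=x_{i-1}\prec x_{i-1}r_i .
\]
A step of the second kind is a \emph{fold}. The \emph{root} of the fold is the $\alpha\in R^+$ such that $x_ir_ix_i^{-1}$ has linear part $s_\alpha$.
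\end{defn}

\begin{thm}\label{thm:main}
Let $d$ be any degree. Among the elements of $W^Q$ from which there is a walk, there is a unique longest one, $w_d$. It does not depend on the choices in Construction~\ref{con}. The following are equivalent.
\begin{enumerate}
\item The space $\Mbar_{0,3}(X,d)$ has a dense open $G$-orbit.
\item In every walk from $w_d$, the roots of the folds form a linearly independent family.
\item Every walk from $w_d$ has exactly $\rk(1-w_d)$ folds.
\end{enumerate}
If these conditions hold, every morphism $f\colon\PP^1\to G/B$ of degree $\lambda$ with $f(\infty)=B$ and $f(0)=w_dB$ projects to a point of the dense orbit.
\end{thm}

\begin{ex}
In both of the following cases, $d=2$, $\Delta_Q=\Delta_P=\{\beta_2\}$ and $\nu=0$. The element $w_d$ is the longest element $w_os_2$ of $W^Q$.

For $X=\PP^2$, we have $\lambda=2\beta_1^\vee+\beta_2^\vee$ and $\tau_\lambda=(s_0s_2s_1)^2$. The only walk from $w_d=s_2s_1$ folds at steps $1$ and $4$. So $d$ is quasi-homogeneous, although it is not minimal.

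In type $\mathsf G_2$, we have $\lambda=2\beta_1^\vee+3\beta_2^\vee$ and $\tau_\lambda=(s_0s_2s_1s_2s_1)^2$. There is a walk from $w_d$ which folds at steps $1$, $3$ and $6$. Three roots in a plane are dependent, so $d$ is not quasi-homogeneous. This is the exception of \cite{B2}.
\end{ex}

For general $P$, Theorem~\ref{thm:main} is a finite test for each degree and not a list. When $P$ is minimal or maximal, we can be more explicit. We write $P_i$ for the maximal parabolic subgroup which omits $\beta_i$, and we regard degrees on $G/P_i$ as integers.

\begin{thm}\label{thm:list}
A degree on $G/B$ is quasi-homogeneous if and only if it is minimal. If $P$ is maximal and $G$ is not of type $\mathsf A$, then $d$ is quasi-homogeneous if and only if $d\leq\delta_X$, where $\delta_X=d_X$ except in the following cases.
\[
\begin{array}{c|cccc}
X&\mathsf D_n/P_{n-1},\ \mathsf D_n/P_n\ (n\geq5\text{ odd})&\mathsf E_6/P_1,\ \mathsf E_6/P_6&\mathsf E_6/P_3,\ \mathsf E_6/P_5&\mathsf G_2/P_1\\\hline
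d_X&(n-1)/2&2&4&2\\
\delta_X&(n+3)/2&4&5&1
\end{array}
\]
\end{thm}

For Grassmannians the answer is arithmetic. For $v=(k,r,d)$, put
\[
q(v)=k^2+kr+r^2-(k+r)d,\qquad p_v(x)=kx^2+dx-r .
\]
If $k,r\geq1$, let $\xi_-(v)<0<\xi_+(v)$ be the roots of $p_v$.

\begin{thm}\label{thm:grass}
Let $k,r\geq1$, $d\geq0$ and $v=(k,r,d)$. The degree $d$ on $\Gr(k,k+r)$ is quasi-homogeneous if and only if $q(v)\geq1$ and no triple $e=(k',r',d')$ of positive integers satisfies
\[
k'+r'<k+r,\qquad q(e)=1,\qquad\xi_-(v)<\xi_-(e),\qquad\xi_+(v)<\xi_+(e).
\]
\end{thm}

\begin{ex}
The inequality $q(v)\geq1$ says that $\dim\Mbar_{0,3}(X,d)\leq\dim G$. Since $q$ and $\xi_\pm$ decrease with $d$, the quasi-homogeneous degrees of a Grassmannian form an interval. For $\Gr(3,8)$ it is $0\leq d\leq6$, whereas $d_X=3$. For $\Gr(5,12)$, the degree $9$ passes the dimension test but is excluded by $e=(1,1,1)$.
\end{ex}

The proof of Theorem~\ref{thm:main} uses a refinement $\mu$ of the evaluation at two points. It takes values in $G/N$, where $N$ is the unipotent radical of $Q$. By Serre duality, the kernel of its differential is dual to the normal space of the orbit. The target is stratified by Lusztig's stable pieces, and $w_d$ indexes the piece of a general curve. The main point is that a dense orbit, if there is one, is the whole preimage of this piece (Theorem~\ref{thm:whole}). Quasi-homogeneity then becomes an equality of dimensions, and the walks compute these dimensions.

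\subsection*{History}
B\"arligea attributes the problem to Chaput and Perrin. His papers \cite{B1,B2} are the closest earlier work. Kwon and Perrin \cite{KwP} recently recovered a special case of his theorem in their study of spaces of conics. Some non-minimal examples, such as rational normal curves, are classical. We know of no earlier criterion that covers non-minimal degrees.

Several of our tools come from elsewhere. The passage from $P$ to $Q$ is due to Peterson and Woodward \cite{W}. Walks are a variant of Deodhar's distinguished subexpressions \cite{De}. Theorem~\ref{thm:count} is close to the description of trigonometric zastava by affine Richardson varieties in \cite{FKRD}, and its proof uses a standard identity for Iwahori--Hecke algebras \cite{HKP}. The maps $\pi_\xi$ of Section~\ref{sec:ev} are modeled on the Poisson structure of \cite{FKMM}. Our use of Luna's theorem imitates the study of affine Hamiltonian varieties by Knop and Losev. For Grassmannians we combine Str{\o}mme's presentation \cite{Str} with the theory of Kac and Schofield; compare the quivers with three vertices in \cite{DW}.

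\subsection*{Organization}
Sections~\ref{sec:notation} and~\ref{sec:prelim} fix notation and recall what we need. Section~\ref{sec:walks} relates walks to curves, Section~\ref{sec:ev} studies $\mu$, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. This proof does not use \cite{B1,B2}. Sections~\ref{sec:list} and~\ref{sec:grass} prove Theorems~\ref{thm:list} and~\ref{thm:grass} by direct arguments, without enumerating walks. In Theorem~\ref{thm:list}, the assertions about minimal degrees are B\"arligea's.

\section{Notation and conventions}\label{sec:notation}

Let $R\supseteq R^+\supseteq\Delta$ be the roots, the roots of $B$ and the simple roots. The simple roots $\beta_i$ are numbered as in Bourbaki. Let $W$ be the Weyl group, $w_o$ its longest element, and $\dot w\in N_G(T)$ a representative of $w\in W$. A standard parabolic subgroup $Q$ has simple roots $\Delta_Q$, Levi roots $R_Q$ and Weyl group $W_Q$. We put
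\[
W^Q=\{w\in W\mid w(R_Q^+)\subseteq R^+\}.
\]
The unipotent radicals of $B$ and of the opposite Borel subgroup are $U$ and $U^-$. Lie algebras are denoted by Gothic letters.

The group $W_{\rm af}=\Z\Delta^\vee\rtimes W$ has the Coxeter generators $s_i=s_{\beta_i}$ and $s_0=\tau_{\theta^\vee}s_\theta$, where $\theta$ is the highest root. Its length function is $\ell$ and its Bruhat order is $\preceq$. We identify $\Z\Delta^\vee$ with $H_2(G/B)$ and with the cocharacters of $T$. A character $\chi$ of $B$ defines a line bundle of degree $-(\chi,\eta)$ on a curve of degree $\eta$.

The symbols $\lambda$, $Q$, $\nu$ always refer to Construction~\ref{con}. We write $Q=L\ltimes N$ with $T\subseteq L$. Note that $\lambda$ is central in $L$. Finally, $t$ is the coordinate on $\PP^1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Based maps}

\begin{notation}
We put
\[
Z=\{f\in\Mor_\lambda(\PP^1,G/B)\mid f(\infty)=B\},\qquad F_w=\{f\in Z\mid f(0)=wB\}.
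\]
The projection of $f\in Z$ to $G/Q$ is denoted by $\bar f$, and its degree by $d_Q$.
\end{notation}

\begin{fact}\label{fact:Z}\leavevmode
\begin{enumerate}
\item The variety $Z$ is nonempty, smooth and irreducible of dimension $(c_1(G/B),\lambda)$. The map $f\mapsto\bar f$ is a dense open immersion into the variety of maps $\PP^1\to G/Q$ of degree $d_Q$ which send $\infty$ to $Q$. The projection $\Mor_{d_Q}(\PP^1,G/Q)\to\Mor_d(\PP^1,X)$ is birational \cite[Lemma/Definition~1, Theorem~3]{W}.
\item The variety $Z$ is affine (see \cite[\S1.1]{BDF}).
\end{enumerate}
\end{fact}

Fix nonzero vectors $e_0,e_\infty\in\C^2$ over $0,\infty\in\PP^1$.

\begin{lem}
Every $f\in Z$ has a unique lift $\phi_f\colon\C^2\setminus\{0\}\to G/N$ with $\phi_f(e_\infty)=N$ and $\phi_f(cx)=\phi_f(x)\lambda(c)$ for all $c\in\C^*$. It depends algebraically on $f$.
\end{lem}

\begin{proof}
The homogeneous lifts are the sections of a $B/N$-torsor on $\PP^1$, namely the pullback of $G/N\to G/B$ twisted by the central cocharacter $\lambda$. The associated $T$-torsor has degree zero. Since $H^1(\PP^1,\OO)=0$, the torsor itself is trivial. As $B/N$ is affine, there is exactly one section with a given value at $\infty$. The same argument works in families.
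\end{proof}

Conversely, every map with these two properties is the lift of an element of $Z$. Therefore $Q$ acts on $Z$ by $\phi_{g\cdot f}(x)=g\phi_f(x)g^{-1}$. This extends the translation action of $B$, and $f\mapsto\bar f$ is $Q$-equivariant. By Fact~\ref{fact:Z},
\begin{equation}\label{eq:reduction}
d\text{ is quasi-homogeneous}\iff Q\text{ has an open orbit in }Z .
\end{equation}

\begin{defn}
The \emph{two-point evaluation} is the morphism $\mu\colon Z\to G/N$, $f\mapsto\phi_f(e_0)$. It lifts $f\mapsto f(0)$, and it is equivariant for the action of $Q$ on $G/N$ by conjugation.
\end{defn}

\subsection{Stable pieces}

Let $w\in W^Q$ and $R_w=\bigcap_iw^i(R_Q)$. If $\gamma\in R_w$ is positive, then $w^i\gamma\in R_Q^+$ for all $i\geq0$. By induction on $i$, the same holds for every simple root in the support of $\gamma$. Hence $R_w$ is the root system of a standard Levi subgroup $L_w\subseteq L$, and $\dot w$ normalizes $L_w$ and $B\cap L_w$. The Weyl group of $L_w$ is $W_w=\bigcap_iw^iW_Qw^{-i}$, because this intersection is the pointwise stabilizer of a subspace and so is generated by reflections.

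We regard $L_w\dot w$ as a closed subvariety of $G/N$, and we put $Y_w=Q\cdot(B\dot wB/N)$. For $\sigma\in L_w\dot w$, let $\mf c_\sigma$ be the fixed space of $\Ad\sigma$ in $\mf l_w$, and let $\mf q_\sigma$ be the stabilizer of $\sigma N$ in $\mf q$.

The following results are due to Lusztig \cite{Lu} and He \cite{He}. In this form they are \cite[Theorems~1.3, 1.4 and Section~5]{PWZ} for the zip datum $(G,Q,Q,\mathrm{id})$, up to inversion in $G$.

\begin{fact}\label{fact:pieces}\leavevmode
\begin{enumerate}
\item The pieces $Y_w$, $w\in W^Q$, partition $G/N$ into smooth irreducible locally closed subvarieties. We have $\dim Y_w=\dim L+\ell(w)$, and the closure of a piece is a union of pieces.
\item The $L_w$-conjugacy classes in $L_w\dot w$ correspond bijectively to the $Q$-orbits in $Y_w$, and the correspondence preserves codimensions. Thus $\dim Q\cdot\sigma=\dim Y_w-\dim\mf c_\sigma$ for $\sigma\in L_w\dot w$.
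\end{enumerate}
\end{fact}

\begin{lem}\label{lem:transversal}
The subvariety $L_w\dot w\subseteq Y_w$ is transversal to all $Q$-orbits. There is a subbundle $(\mf k_\sigma)$ of the trivial bundle with fiber $\mf q$ on $L_w\dot w$ such that
\[
\mf q_\sigma=\mf c_\sigma\oplus\mf k_\sigma,\qquad\{x\in\mf q\mid x\cdot\sigma\in T_\sigma(L_w\dot w)\}=\mf l_w\oplus\mf k_\sigma .
\]
\end{lem}

\begin{proof}
Left translation identifies $T_\sigma(G/N)$ with $\mf g/\mf n$ and $T_\sigma(L_w\dot w)$ with $\mf l_w$. It identifies $x\cdot\sigma$ with $\Ad(\sigma^{-1})x-x$. This map respects the decomposition $\mf g=\mf l_w\oplus\mf m$, where $\mf m\supseteq\mf n$ is the sum of the remaining root spaces. The two formulas follow, with $\mf k_\sigma=\mf q_\sigma\cap\mf m$.

By Fact~\ref{fact:pieces}(2), $\dim\mf k_\sigma=\dim Q-\dim Y_w$ is constant. Moreover, $\mf q\cdot\sigma+\mf l_w$ has dimension $\dim Q\cdot\sigma+\dim\mf c_\sigma=\dim Y_w$.
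\end{proof}

\begin{lem}\label{lem:springer}
Let $\sigma\in L_w\dot w$ and $\mathcal B_\sigma=\{gB\in Q/B\mid g^{-1}\sigma g\in B\dot wB\}$. Then
\[
\dim Q\cdot\sigma=2\dim Q/B+\ell(w)+\rk(1-w)-2\dim\mathcal B_\sigma .
\]
\end{lem}

\begin{proof}
We first locate $\mathcal B_\sigma$.

\begin{claim}{$\mathcal B_\sigma\subseteq L_wB/B$}
Let $gB\in\mathcal B_\sigma$. We may take $g\in L_w(B\cap L)\dot x$, where $x\in W_Q$ is minimal in $W_wx$. Put $Q_w=L_wB$. Since $\dot w(B\cap L)\dot w^{-1}\subseteq B$, we have $\sigma g\in Q_wwxB$. On the other hand,
\[
\sigma g\in gB\dot wB\subseteq\bigcup_{x'\preceq x}Q_wx'wB .
\]
Hence $x'w=wyx$ for some $x'\preceq x$ and $y\in W_w$. The right side has length $\ell(w)+\ell(y)+\ell(x)$, so $y=1$ and $x'=x$. Thus $x$ commutes with $w$. It follows that $x\in W_w$, that is, $x=1$.
\end{claim}

By the claim, $\mathcal B_\sigma$ is the variety of Borel subgroups of $L_w$ normalized by $\sigma$. Let $\sigma=su$ be the Jordan decomposition. The connected centralizer $C$ of $s$ in $L_w$ is reductive of rank $\dim\mf t^w$ and contains $u$. The Borel subgroups of $L_w$ normalized by $s$ form finitely many copies of the flag variety of $C$ \cite{St1}. Steinberg's dimension formula \cite{St2} for $u\in C$ gives
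\[
\dim\mf c_\sigma=2\dim\mathcal B_\sigma+\dim\mf t^w .
\]
Insert this and $\dim L=2\dim Q/B+\dim\mf t$ into Fact~\ref{fact:pieces}.
\end{proof}

\section{Folded walks}\label{sec:walks}

\begin{lem}\label{lem:folds}
A walk from $w$ has at least $\rk(1-w)$ folds. Equality holds if and only if the roots of its folds are linearly independent.
\end{lem}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_a$ be the roots of the folds in their order, and let $\rho_1,\ldots,\rho_a$ be the corresponding affine reflections $x_ir_ix_i^{-1}$. Induction along the walk gives $x_0r_1\cdots r_m=\rho_1\cdots\rho_ax_m$. Taking linear parts, we get $w_oww_o=s_{\alpha_1}\cdots s_{\alpha_a}$. A product $y$ of $a$ reflections satisfies $\rk(1-y)\leq a$, with equality exactly when their roots are independent \cite[Lemmas~2, 3]{Ca}.
\end{proof}

\begin{thm}\label{thm:count}
Let $w\in W$. Then $F_w\neq\emptyset$ if and only if there is a walk from $w$. In that case
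\[
2\dim F_w=\dim Z-\ell(w)+a(w),
\]
where $a(w)$ is the largest number of folds in a walk from $w$.
\end{thm}

\begin{proof}
Using the Chevalley form of $G$, we define $F_w$ as a scheme of finite type over $\Z$. We count its points over a field $\F$ with $q$ elements. Put $O=\F[[t]]$, $K=\F((t))$ and $t^\eta=\eta(t)$. Let $I\subseteq G(O)$ and $\Gamma\subseteq G(\F[t^{-1}])$ be the preimages of $B(\F)$ under evaluation at $0$ and at $\infty$. With our Coxeter generators, $\tau_\eta$ is represented by $t^{-\eta}$.

All $B$-torsors on the affine line are trivial. So the maps $\PP^1\to G/B$ which send $\infty$ to $B$ correspond to the cosets $\gamma\in\Gamma/B(\F[t^{-1}])$. If $\gamma\in gt^{-\eta}U(K)$ with $g\in G(O)$, then the map has degree $\eta$ and takes the value $g(0)B$ at $0$. One sees this by applying $\gamma$ to highest weight vectors.

Let $v_\eta$ be the characteristic function of $U(K)t^\eta I$, and put
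\[
\Eis_\eta(g)=\sum_{\gamma\in\Gamma/B(\F[t^{-1}])}v_\eta(\gamma^{-1}g).
\]
By the previous paragraph, $\card F_w(\F)=\Eis_\lambda(\dot w)$.

\begin{claim}{If $\kappa$ is dominant, then $v_{\eta+\kappa}(g)=\sum_{g'\in gIt^{-\kappa}I/I}v_\eta(g')$}
The factorization $I=U(O)T(O)U^-(tO)$, which holds in either order, gives $It^\kappa I=U(O)t^\kappa I$ and $It^{-\kappa}I=U^-(tO)t^{-\kappa}I$. By the first equality, the sum vanishes outside $U(K)t^{\eta+\kappa}I$. It is constant on this double coset. For $g=t^{\eta+\kappa}$, every $g'$ has the form $t^\eta uI$ with $u\in U^-(K)$. Since $U^-(K)\cap U(K)I=U^-(tO)$, only $g'=t^\eta I$ contributes.
\end{claim}

\begin{claim}{$\Eis_{-\nu}$ is the characteristic function of $\Gamma t^{-\nu}I$}
We have $U(K)=U(\F[t^{-1}])U(O)$ and $t^\nu U(O)t^{-\nu}\subseteq I$. So the support is $\Gamma U(K)t^{-\nu}I=\Gamma t^{-\nu}I$. A coset $\gamma$ contributes to the value at $t^{-\nu}$ if and only if $\gamma\in t^{-\nu}It^\nu U(K)$. This set lies in $IU(K)$. Hence the corresponding map has degree zero, and $\gamma$ is the trivial coset.
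\end{claim}

Apply the claims with $\eta=-\nu$ and $\kappa=\lambda+\nu$, and translate by $\dot w_o$. In terms of the opposite Iwahori subgroup $I^-=\dot w_o\Gamma\dot w_o^{-1}$, we obtain
\[
\card F_w(\F)=\card\bigl((w_owI\tau_{\lambda+\nu}I\cap I^-w_o\tau_\nu I)/I\bigr).
\]
Each point of $w_owI\tau_{\lambda+\nu}I/I$ is the end of a unique sequence $g_0I,\ldots,g_mI$ with $g_0I=w_owI$ and $g_i\in g_{i-1}Ir_iI$. Suppose that $g_{i-1}\in I^-xI$. The usual rank one computation for the Birkhoff decomposition distributes the $q$ choices of $g_iI$ as follows. If $xr_i\prec x$, all of them lie in $I^-xr_iI$. If $xr_i\succ x$, one lies in $I^-xr_iI$ and $q-1$ lie in $I^-xI$. Therefore
\[
\card F_w(\F)=\sum_{\text{walks from }w}(q-1)^aq^b,
\]
where $a$ counts the folds and $b$ counts the steps which decrease the length.

For dominant $\kappa$, we have $\ell(\tau_\kappa)=(c_1(G/B),\kappa)$ and $\ell(w_o\tau_\kappa)=\ell(w_o)+\ell(\tau_\kappa)$. Hence
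\[
a+2b=m-\ell(x_m)+\ell(x_0)=\dim Z-\ell(w).
\]
By the Lang--Weil estimates, the fibers of $F_w$ in positive characteristic are empty if there is no walk, and have dimension $\max(a+b)$ otherwise. By constructibility, the same is true over $\C$.
\end{proof}

\section{The two-point evaluation}\label{sec:ev}

\begin{lem}\label{lem:generic}
Among the $w\in W^Q$ with $F_w\neq\emptyset$, there is a unique longest one, $w_d$. The set $Z^\circ=\mu^{-1}(Y_{w_d})$ is open and dense in $Z$.
\end{lem}

\begin{proof}
By equivariance, $\mu(Z)$ meets $Y_w$ if and only if $F_w\neq\emptyset$. As $Z$ is irreducible, exactly one of the locally closed sets $\mu^{-1}(Y_w)$ is dense, and it is open. By Fact~\ref{fact:pieces}(1), every other piece meeting $\mu(Z)$ lies in the boundary of this $Y_w$. It is therefore indexed by a shorter element.
\end{proof}

\begin{notation}
For $f\in Z$ and a $Q$-module $A$, let $A_{\bar f}$ be the vector bundle $\bar f^*(G\times^QA)$. Let $\mf{stab}(f)$ be the stabilizer of $f$ in $\mf q$, and let $V_f=T_fZ/\mf q\cdot f$ be the normal space of its orbit.
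\end{notation}

The bundle $\mf g_{\bar f}$ is trivial, and the Killing form identifies $\mf q^*$ with $\mf g/\mf n$. So Fact~\ref{fact:Z} and Serre duality give
\begin{equation}\label{eq:V}
V_f=H^0((\mf g/\mf q)_{\bar f})/\mf g\cdot\bar f=H^1(\mf q_{\bar f}),\qquad V_f^*=H^0((\mf g/\mf n)_{\bar f}\otimes\Omega_{\PP^1}).
\end{equation}
Let $\xi\in\mf{sl}_2=H^0(T_{\PP^1})$. Contraction with $\xi$, followed by the projections, defines a map
\[
\pi_\xi\colon V_f^*\to H^0((\mf g/\mf n)_{\bar f})\to H^0((\mf g/\mf q)_{\bar f})\to V_f .
\]
The construction is natural. Hence the linear map $\xi\mapsto\pi_\xi$ is equivariant under the stabilizer of $\bar f$ in $G\times SL_2$. We put $\pi=\pi_{t\partial_t}$.

\begin{lem}\label{lem:duality}
There are isomorphisms $\ker d\mu_f\cong V_f^*$ and $\ker\pi\cong\mf q_{\mu(f)}/\mf{stab}(f)$, equivariant under the stabilizer of $f$ in $Q$.
\end{lem}

\begin{proof}
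Deforming $\phi_f$, we see that $T_fZ$ consists of the sections of $(\mf g/\mf n)_{\bar f}$ which vanish at $\infty$, and that $d\mu_f$ is evaluation at $0$. Contraction with $t\partial_t$ identifies $\Omega_{\PP^1}$ with the ideal sheaf of $\{0,\infty\}$. This gives the first isomorphism, and it identifies $\pi$ with the composition $\ker d\mu_f\subseteq T_fZ\to V_f$. The kernel of this composition is $\ker d\mu_f\cap\mf q\cdot f=\mf q_{\mu(f)}\cdot f$.
\end{proof}

\begin{thm}\label{thm:whole}
If $Q$ has an open orbit in $Z$, then this orbit is $Z^\circ$.
\end{thm}

\begin{proof}
Put $w=w_d$ and $\Sigma=\mu^{-1}(L_w\dot w)$, so that $Z^\circ=Q\cdot\Sigma$. The variety $\Sigma$ is closed in $Z$, hence affine. By Lemma~\ref{lem:transversal}, the equivariant map $\mu\colon Z^\circ\to Y_w$ is transversal to $L_w\dot w$. Thus $\Sigma$ is smooth, and for $f\in\Sigma$ with $\sigma=\mu(f)$ we have
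\[
T_f\Sigma+\mf q\cdot f=T_fZ,\qquad T_f\Sigma\cap\mf q\cdot f=(\mf l_w\oplus\mf k_\sigma)\cdot f .
\]
In particular, $Q\times\Sigma\to Z$ is smooth, so the open orbit meets $\Sigma$ in a dense subset. On this subset $V_f=0$, and Lemma~\ref{lem:duality} gives $\mf k_\sigma\cdot f=0$. Since the $\mf k_\sigma$ form a vector bundle, this holds on all of $\Sigma$. Consequently,
\begin{equation}\label{eq:slice}
V_f=T_f\Sigma/\mf l_w\cdot f\quad\text{for all }f\in\Sigma .
\end{equation}

Now let $f\in\Sigma$ have a closed $L_w$-orbit. Put $V=V_f$ and $\sigma=\mu(f)$. The connected stabilizer $H$ of $f$ in $L_w$ is reductive, and it centralizes $\sigma$. By \eqref{eq:slice}, the points with an open $L_w$-orbit are dense in $\Sigma$. Luna's slice theorem \cite{Luna} shows that $H$ has an open orbit in $V$. Hence
\begin{equation}\label{eq:noinv}
\C[V]^H=\C .
\end{equation}
By Lemma~\ref{lem:duality}, the submodule $\ker\pi\subseteq V^*$ is isomorphic to $\mf c_\sigma/\mf h$.

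\begin{claim}{$\pi$ is an isomorphism}
Let $u\in L_w$ be the unipotent part of $\sigma$. The element $\log u\in\mf c_\sigma$ is fixed by $H$, so \eqref{eq:noinv} forces $\log u\in\mf h$. It is nilpotent and central in the Lie algebra of a reductive group, hence zero. Thus $\sigma$ is semisimple, and its centralizer in $L_w$ is reductive.

The Killing form of $\mf g$ is now nondegenerate on $\mf c_\sigma$ and on $\mf h$. So $\mf c_\sigma/\mf h$ carries a nondegenerate $H$-invariant quadratic form. Its inverse is an invariant element of $S^2(\ker\pi)\subseteq S^2V^*$. By \eqref{eq:noinv}, $\ker\pi=0$.
\end{claim}

\begin{claim}{The $H$-module $V$ is multiplicity free and $V^H=0$}
By the previous claim, $V$ is self-dual. If an irreducible module $A$ occurred twice, $V$ would have a direct summand $A\oplus A^*$ and hence a quadratic invariant. A trivial summand would give a linear invariant. Both contradict \eqref{eq:noinv}.
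\end{claim}

\begin{claim}{$\pi=0$}
For $\xi\in\mf{sl}_2$, the section $d\bar f(\xi)$ of $(\mf g/\mf q)_{\bar f}$ is fixed by $H$. Its class in $V$ is therefore zero. By \eqref{eq:V}, the connected stabilizer of $\bar f$ in $G\times SL_2$ maps onto $SL_2$.

By Mostow's theorem, $H\times\{1\}$ lies in a Levi subgroup of this stabilizer. The Lie algebra of that Levi subgroup is the direct sum of the kernel of its projection to $\mf{sl}_2$ and an ideal $\mf s\cong\mf{sl}_2$. In particular, $\mf s$ commutes with $\mf h$. Since $\mathrm{End}_H(V)$ is commutative, $\mf s$ acts trivially on $V$. So $\xi\mapsto\pi_\xi$ is an equivariant map from the adjoint representation of $\mf s$ to a trivial representation, and it vanishes.
\end{claim}

The first and third claims give $V=0$. By \eqref{eq:slice}, every closed $L_w$-orbit in $\Sigma$ is open. Every orbit has a closed orbit in its closure, so all orbits are open. Hence $V_f=0$ for all $f\in\Sigma$, and $Z^\circ=Q\cdot\Sigma$ is the open $Q$-orbit.
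\end{proof}

\section{Main result on quasi-homogeneity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on $w=w_d$ follow from Theorem~\ref{thm:count} and Lemma~\ref{lem:generic}. By Lemma~\ref{lem:folds}, each of (2) and (3) is equivalent to $a(w)=\rk(1-w)$. Consider
\[
\widetilde Z=\{(gB,f)\in Q/B\times Z\mid\mu(g^{-1}\cdot f)\in B\dot wB/N\}.
\]
The first projection shows that $\dim\widetilde Z=\dim Q/B+\ell(w)+\dim F_w$. The second projection is $Q$-equivariant with image $Z^\circ$. If $\mu(f)=\sigma\in L_w\dot w$, its fiber over $f$ is $\mathcal B_\sigma$. Choose such an $f$ for which the fiber has the least possible dimension. Theorem~\ref{thm:count} and Lemma~\ref{lem:springer} combine to give
\begin{equation}\label{eq:key}
a(w)-\rk(1-w)=\bigl(\dim Z-\dim Q\cdot\sigma\bigr)+2\bigl(\dim\widetilde Z-\dim Z-\dim\mathcal B_\sigma\bigr).
\end{equation}
The first bracket is nonnegative because $\dim Q\cdot\sigma\leq\dim Q\cdot f$. The second is nonnegative by the choice of $f$.

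If $a(w)=\rk(1-w)$, the first bracket vanishes. Then $Q\cdot f$ is open, and $d$ is quasi-homogeneous by \eqref{eq:reduction}.

Conversely, let $d$ be quasi-homogeneous. By Theorem~\ref{thm:whole}, $Z^\circ$ is a single orbit. All fibers of $\widetilde Z\to Z^\circ$ are then isomorphic, so the second bracket vanishes. Since $V_f=0$, the map $d\mu_f$ is injective by Lemma~\ref{lem:duality}, so the first bracket vanishes too. Thus $a(w)=\rk(1-w)$. The last assertion holds because $F_w\subseteq Z^\circ$.
\end{proof}

\section{Borel subgroups and maximal parabolic subgroups}\label{sec:list}

\subsection{An obstruction}

By \cite[Theorem~5.1]{BM}, the pairs of points of $X$ joined by a stable map of degree $d$ form the closure of one $G$-orbit $G\cdot(P,z_d^PP)$. Here $z_d^P\in W^P$ indexes the curve neighborhood of the base point, and it is nondecreasing in $d$. The degree $d$ is minimal if and only if $z_{d'}^P\neq z_d^P$ for all $d'<d$ \cite[Section~3]{B1}.

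\begin{prop}\label{prop:obstruction}
If $d$ is quasi-homogeneous and $z_d^P$ normalizes $W_P$, then $d$ is minimal.
\end{prop}

\begin{proof}
Put $z=z_d^P$, and suppose that $d$ is not minimal. Then there is a root $\beta\in\Delta\setminus\Delta_P$ such that $d'=d-\beta^\vee$ is a degree with $z_{d'}^P=z$.

Realize $\widehat X=G/[P,P]$ as the orbit of a tuple of highest weight vectors in the fundamental representations indexed by $\Delta\setminus\Delta_P$. A map of degree $d$ lifts to a map $\psi\colon\C^2\setminus\{0\}\to\widehat X$ whose components $\psi_\gamma$ are binary forms of degrees $(\omega_\gamma,d)$. Here $\omega_\gamma$ is the fundamental weight.

Let $\widehat O\subseteq\widehat X\times\widehat X$ be the preimage of $O=G\cdot(P,zP)$. By assumption, $\chi=-z^{-1}\omega_\beta$ is a character of $P$. The character $\omega_\beta+z\chi$ of the connected group $P\cap zPz^{-1}$ is trivial. So there is a $G$-invariant invertible function $\delta$ on $\widehat O$ which is homogeneous of weights $\omega_\beta$ and $\chi$ in its two arguments.

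The open orbit in $\Mor_d(\PP^1,X)$ is stable under reparametrization. Its members therefore send every pair of distinct points into $O$. For a lift $\psi$ of such a member, $\delta(\psi(x),\psi(y))$ is an invertible function on $\{\det(x,y)\neq0\}$. Hence
\begin{equation}\label{eq:det}
\delta(\psi(x),\psi(y))\in\C^*\cdot\det(x,y)^{(\omega_\beta,d)} .
\end{equation}

Let $\psi'$ lift a general map of degree $d'$, and let $l\neq0$ be a linear form. Multiply the component $\psi'_\beta$ by $l$, and call the result $\psi^l$. This tuple is a limit of lifts of members of the open orbit. Indeed, attach a line of class $\beta^\vee$ to the graph of the map, at the zero of $l$. This gives a point of the irreducible space $\Mbar_{0,0}(\PP^1\times X,(1,d))$, which Givental's morphism \cite{Gi} sends to $\psi^l$ up to scaling of the components.

For general $x,y$ we have $(\psi^l(x),\psi^l(y))\in\widehat O$. So \eqref{eq:det} passes to the limit:
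\[
l(x)\,l(y)^{(\chi,\beta^\vee)}\,\delta(\psi'(x),\psi'(y))\in\C^*\cdot\det(x,y)^{(\omega_\beta,d)} .
\]
This cannot hold for two non-proportional forms $l$.
\end{proof}

\subsection{Two linear tests}

Let $\mf n_i\subseteq\mf n$ be the subspace of $\lambda$-weight $i$. For $\beta\in\Delta\setminus\Delta_Q$, let $\mf n(\beta)$ be the sum of the root spaces $\mf g_\alpha$ with $\alpha\in\beta+\Z\Delta_Q$. These are $L$-modules.

\begin{lem}\label{lem:linear}\leavevmode
\begin{enumerate}
\item If $d$ is quasi-homogeneous and $i=(\beta,\lambda)\geq2$, then $L$ has an open orbit in $\mf n(\beta)^{\oplus(i-1)}$.
\item If $L$ has an open orbit in $\mathcal V=\bigoplus_{i\geq2}\mf n_i^{\oplus(i-1)}$, then $d$ is quasi-homogeneous.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Item (1)]
By \eqref{eq:V}, there is an $f\in Z$ with $H^1(\mf q_{\bar f})=0$. Push the $Q$-bundle $\bar f^*G$ forward along $Q\to L\ltimes\mf n(\beta)$. The result is described by a class $\zeta\in\mf n(\beta)\otimes H^1(\OO(-i))$. Its adjoint bundle is a quotient of $\mf q_{\bar f}$, so it has no $H^1$. Hence the connecting map $\mf l\to\mf n(\beta)\otimes H^1(\OO(-i))$ is onto. Up to sign, this map is $x\mapsto x\cdot\zeta$.
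\end{proof}

\begin{proof}[Proof of Item (2)]
Let $E_0$ be the $Q$-bundle induced from $\OO(-1)$ by $\lambda$. Then $H^1(\mathrm{ad}\,E_0)=\mathcal V$. Choose an $L$-stable space of $\mf n$-valued \v Cech representatives, and multiply the transition function of $E_0$ by their exponentials. This gives an $L$-equivariant family $(E_\zeta)_{\zeta\in\mathcal V}$ whose Kodaira--Spencer map at $0$ is bijective. Its classifying map to the smooth stack of $Q$-bundles is therefore smooth, and so open, on a neighborhood $\mathcal V^\circ$ of $0$.

For $f\in Z$, the bundle $\bar f^*G$ degenerates isotrivially to $E_0$, so it occurs over $\mathcal V^\circ$. Thus the $\zeta\in\mathcal V^\circ$ for which $E_\zeta$ induces the trivial $G$-bundle form a nonempty open set. This set meets the open $L$-orbit. At a common point, the Kodaira--Spencer map is both surjective and zero, so $H^1(\mathrm{ad}\,E_\zeta)=0$. A trivialization of the $G$-bundle gives a map $\PP^1\to G/Q$ of degree $d_Q$ with an open $G$-orbit.
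\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By \cite{B1,B2}, all minimal degrees are quasi-homogeneous except for $d=2$ on $\mathsf G_2/P_1$, where the moduli space has dimension $15>\dim G$. For $P=B$, Proposition~\ref{prop:obstruction} gives the converse.

Let $P=P_i$. Suppose that $z_{d-1}^P=z_d^P$. Then the curve neighborhood of degree $d-1$ of a point contains every line meeting it, so it equals $X$. Hence the minimal degrees are exactly $0,\ldots,d_X$. For $d>d_X$ we have $z_d^P\in w_oW_P$. So Proposition~\ref{prop:obstruction} settles all cases with $w_o\beta_i=-\beta_i$.

Up to diagram automorphisms, there remain $\mathsf D_n/P_n$ for odd $n\geq5$, $\mathsf E_6/P_1$ and $\mathsf E_6/P_3$. The degree $d_X$ is the image of the sum of the coroots in Kostant's cascade \cite{B1}, which gives the values in the table. We need only consider $d>d_X$.

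\smallskip\noindent\emph{First case: $\mathsf D_n/P_n$.}
Write $2d=an+j$ with $0\leq j<n$. In the standard coordinates, $\lambda=(a,\ldots,a,a+1,\ldots,a+1)$ with $j$ entries $a+1$. The moduli space has dimension $\binom n2+(2n-2)d$, which exceeds $\dim G$ if $a\geq2$. So let $a=1$; then $j$ is odd. If $j\geq5$, then $(\beta_n,\lambda)=4$, and $L$ acts on $\mf n(\beta_n)=\Lambda^2\C^j$ through a group of dimension $j^2<3\binom j2$. Lemma~\ref{lem:linear}(1) excludes this case.

Let $j\in\{1,3\}$. Choose an orthogonal decomposition $\C^{2n}=A_1\oplus A_2$ with $\dim A_1=6$. The spinor variety of $A_1$ is $\PP^3$; take in it a general curve of degree $(j+3)/2\leq3$. In the spinor variety of $A_2$, take a general curve of the minimal degree $(n-3)/2$. Both curves have open orbits. By Fact~\ref{fact:Z}, their isotropic subbundles are balanced. Thus $S_1$ is a sum of copies of $\OO(-1)$ and $\OO(-2)$, and $S_2=\OO(-1)^{n-3}$.

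The sum $S_1\oplus S_2$ defines a curve of degree $d$. Its orbit is open if
\[
\Lambda^2(A_1\oplus A_2)\to H^0\bigl(\Lambda^2(S_1^*\oplus S_2^*)\bigr)
\]
is onto, and only the mixed term needs checking. Since $A_2=H^0(S_2^*)$, that term is $H^0(A_1\otimes S_2^*)\to H^0(S_1^*\otimes S_2^*)$. It is onto because $H^1(S_1\otimes S_2^*)=0$.

\smallskip\noindent\emph{Second case: type $\mathsf E_6$.}
The moduli spaces have dimension $16+12d$ for $P_1$ and $25+9d$ for $P_3$. As $\dim G=78$, we need $d\leq5$. In terms of the fundamental coweights $\varpi_i$, the remaining cases are the following.
\[
\begin{array}{c|c|c|c}
(P,d)&\lambda&\text{type of }L&\text{relevant module}\\\hline
(P_1,3)&3\varpi_1-\varpi_2&\mathsf A_4&\mathcal V=\Lambda^2\C^5\oplus(\Lambda^4\C^5)^{\oplus2}\\
(P_3,5)&2\varpi_3-\varpi_1&\mathsf A_4&\mathcal V=\Lambda^2\C^5\oplus(\Lambda^4\C^5)^{\oplus2}\\
(P_1,4)&3\varpi_1&\mathsf D_5&\mathcal V=(\text{half-spin})^{\oplus2}\\
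(P_1,5)&5\varpi_1-\varpi_3&\mathsf A_4&\dim\mf n(\beta_1)=1
\end{array}
\]
Lemma~\ref{lem:linear}(1) excludes the last row. In the other rows we apply Lemma~\ref{lem:linear}(2).

In the first two rows, the center of $L$ scales $\Lambda^2\C^5$ and $\Lambda^4\C^5$ independently. A general point of $\mathcal V$ consists of a skew form of rank four on $(\C^5)^*$ and two vectors with nonzero product. After scaling this product to $1$, all such data are isomorphic. So $L$ has an open orbit.

For the third row, $\mathrm{Spin}_{10}\times GL_2$ has an open orbit in $\mathcal V$ with isotropy algebra of type $\mathsf G_2\times\mathsf A_1$ \cite{SK}. Suppose that this algebra lay in $\mf{so}_{10}$. Its second factor would then be the factor $\mf{so}_3$ of $\mf{so}_7\oplus\mf{so}_3$, which fixes no nonzero spinor in $\C^8\otimes\C^2$. This is absurd, so the isotropy algebra projects onto $\mf{sl}_2\subseteq\mf{gl}_2$. Hence $\mathrm{Spin}_{10}\times\C^*$ already has an open orbit.
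\end{proof}

\section{Grassmannians}\label{sec:grass}

For $v=(k,r,d)$, write $n=n(v)=k+r$. A map $\PP^1\to\Gr(k,n)$ of degree $d$ is a quotient bundle $\OO^n\to F$ of rank $k$ and degree $d$. Such an $F$ has the canonical resolution
\[
0\to H^0(F(-1))\otimes\OO(-1)\to H^0(F)\otimes\OO\to F\to0 .
\]
The map therefore gives a representation of the quiver $\bullet\rightrightarrows\bullet\leftarrow\bullet$ with dimension vector $(d,d+k,n)$, which we identify with $v$. The representations obtained in this way form a nonempty open set, which is a principal $GL_d\times GL_{d+k}$-bundle over $\Mor_d(\PP^1,\Gr(k,n))$ (cf.\ \cite{Str}). Hence $d$ is quasi-homogeneous if and only if $v$ is \emph{prehomogeneous}, meaning that its representation space has an open orbit.

In our coordinates, the Euler form is
\[
\langle v,v'\rangle=kk'+kr'+rr'-rd'-dk' .
\]
It has determinant $1$. Its quadratic form is $q(v)=k^2+n(r-d)$, of signature $(2,1)$. Expanding both sides gives
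\begin{equation}\label{eq:res}
q(v)q(v')-\langle v,v'\rangle\langle v',v\rangle=(kr'-k'r)^2-(kd'-k'd)(rd'-r'd)=\mathrm{Res}(p_v,p_{v'}).
\end{equation}

Recall that a Schur root is a dimension vector whose general representation is indecomposable. It is real if $q=1$ and imaginary if $q\leq0$. The symbols $\hom$ and $\ext$ denote generic dimensions, so that $\hom-\ext$ is the Euler form.

\begin{fact}\label{fact:quiver}\leavevmode
\begin{enumerate}
\item The indecomposable summands of a general representation of dimension $v=\sum v_i$ have the dimensions $v_i$ if and only if the $v_i$ are Schur roots with $\ext(v_i,v_j)=0$ for $i\neq j$. In this case, $v$ is prehomogeneous if and only if all $v_i$ are real \cite{Kac}.
\item The distinct roots in this decomposition can be numbered so that $\langle v_i,v_j\rangle=0$ for $i<j$ \cite{S2,DW}.
\item If $u,u'$ are Schur roots with $\ext(u,u')=0$, then $\hom(u',u)=0$ or $\ext(u',u)=0$ \cite[Theorem~4.1]{S2}.
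\item Let $e$ be a real Schur root. The two perpendicular categories of its general representation are equivalent to the categories of representations of acyclic quivers with two vertices. Their Grothendieck groups are the lattices $\langle e,-\rangle=0$ and $\langle-,e\rangle=0$ \cite{S1}.
\end{enumerate}
\end{fact}

\begin{defn}
A vector $e=(k,r,d)\in\Z^3$ is \emph{critical} if $k,r\geq1$ and $q(e)=1$. For critical $e$ and $v\in\mathbb R^3$, we write $e\lhd v$ if
\[
p_v(\xi_-(e))<0<p_v(\xi_+(e)).
\]
\end{defn}

The relation $e\lhd v$ depends only on $v$ modulo $\mathbb Re$. If the first two entries of $v$ are positive, it means that $\xi_\pm(v)<\xi_\pm(e)$ for both signs. In particular, it is transitive on such vectors.

A critical vector $e=(k,r,d)$ satisfies $d=r+(k^2-1)/n\geq r$, and likewise $d\geq k$. Thus $p_e(-1)<0<p_e(1)$, and
\begin{equation}\label{eq:roots}
\xi_-(e)<-1,\qquad0<\xi_+(e)<1 .
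\end{equation}
Both roots are irrational, because the discriminant $d^2+4kr=(2n-d)^2-4$ is positive and is not a square.

\begin{lem}\label{lem:cone}
Let $e$ be critical, and let $u\in\Z^3$ satisfy $\langle e,u\rangle\langle u,e\rangle=0$. Then $e\lhd u$ if and only if $q(u)\leq0<n(u)$. In that case $q(u)<0$.
\end{lem}

\begin{proof}
Write $e=(k,r,d)$ and $\xi_\pm=\xi_\pm(e)$. On each of the planes $\langle e,-\rangle=0$ and $\langle-,e\rangle=0$, the values $p_u(\xi_\pm)$ are linear coordinates. By \eqref{eq:res}, we have $q(u)=k^2p_u(\xi_-)p_u(\xi_+)$ there. By irrationality, $q(u)\neq0$ for integral $u\neq0$.

In each plane, the set $q<0$ consists of two opposite quadrants. The function $n$ has no zero on them, since $q\geq0$ where $n=0$. The vectors $(0,0,1)+re$ and $(0,0,1)+ke$ lie in the respective planes, and they satisfy $p_u(\xi_\pm)=\xi_\pm$ and $n(u)>0$. So $n>0$ singles out the quadrant where $e\lhd u$.
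\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
The inequality $q(v)\geq1$ is necessary for dimension reasons. The theorem follows from two claims, valid for all $v=(k,r,d)$ with $k,r\geq1$, $d\geq0$ and $q(v)\geq1$.

\begin{claim}{If $v$ is not prehomogeneous, then $e\lhd v$ for a critical $e$ with $n(e)<n(v)$}
If $d\leq r$, a general map has $F$ balanced and $\C^n\to H^0(F)$ surjective, and these maps form one orbit. By this and duality of Grassmannians, we have $d>\max(k,r)$.

Each summand of the general representation again comes from a quotient bundle of a trivial bundle. So its vector has nonnegative entries and $n>0$. Two non-proportional vectors $u,u'$ with $q\leq0<n$ lie in the same half of the light cone, and therefore satisfy $\langle u,u'\rangle+\langle u',u\rangle<0$. By Fact~\ref{fact:quiver}(1), the imaginary summands exist and are proportional. Let $u$ be their sum. Since $q(v)>0$, there is also a real summand.

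Suppose that two distinct real roots $e_1,e_2$ occur. By Fact~\ref{fact:quiver}(2), the Gram matrix of $e_1,e_2,u$ is triangular in a suitable order, with determinant $q(u)\leq0$. The Euler form has determinant $1$, so the three vectors are dependent: $u=a_1e_1+a_2e_2$. Wherever $u$ stands in the order, the two vanishing entries which involve $u$ give $a_1=a_2=0$. This is absurd.

Thus $v=me+u$ with $m\geq1$ and $q(e)=1$. The numbers $\langle e,u\rangle$ and $\langle u,e\rangle$ are nonnegative, and one of them is zero. In particular, $\langle e,v\rangle$ and $\langle v,e\rangle$ are positive. If $e$ were not critical, it would be $(0,1,0)$ or $(1,0,0)$. But $\langle(0,1,0),v\rangle=r-d<0$ and $\langle v,(1,0,0)\rangle=k-d<0$. So $e$ is critical. Lemma~\ref{lem:cone} gives $e\lhd u$, hence $e\lhd v$.
\end{claim}

\begin{claim}{If $e\lhd v$ for a critical $e$, then $v$ is not prehomogeneous}
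Choose such an $e$ with $n(e)$ minimal. By the first claim and transitivity, $e$ is prehomogeneous. As $q(e)=1$, it is a real Schur root. Put
\[
m=\min(\langle e,v\rangle,\langle v,e\rangle),\qquad u=v-me .
\]
Then $\langle e,u\rangle$ and $\langle u,e\rangle$ are nonnegative, and one of them is zero. Lemma~\ref{lem:cone} gives $q(u)<0<n(u)$.

We show that $m>0$. Let $s_0>0$ be the least number such that $v_0=v-s_0e=(k_0,r_0,d_0)$ has $k_0r_0=0$. We use $e\lhd v_0$ and \eqref{eq:roots}. If $r_0=0$, they give $d_0>k_0$. If $k_0=0$, they give $d_0>r_0$. In both cases $q(v_0)\leq0$. So the convex function $s\mapsto q(v-se)$ is nonpositive at $s_0$ and at $m$, and it is positive at $0$. Hence $m>0$.

For an acyclic quiver with two vertices, every vector with $q<0$ is a Schur root up to sign \cite{Kac}. By Fact~\ref{fact:quiver}(4) and $n(u)>0$, the vector $u$ is therefore a Schur root, and $\ext$ between $e$ and $u$ vanishes in one direction. In the other direction the Euler form is nonnegative, so $\ext$ vanishes by Fact~\ref{fact:quiver}(3). By Fact~\ref{fact:quiver}(1), the generic decomposition of $v$ is $e+\cdots+e+u$. Since $u$ is imaginary, $v$ is not prehomogeneous.
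\end{claim}

This proves the theorem.
\end{proof}

\end{document}
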